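\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Km}{K_4^{3-}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{\bf\Large The Tur\'an density of subdivided tetrahedra\\ and other triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a triangulated surface $S$, let $S^{[m]}$ be the $3$-graph obtained by cutting every face into $m^2$ triangles. We show that if $S$ is the tetrahedron, then $S^{[m]}$ has Tur\'an density $2\sqrt3-3$ for every $m\ge17$ not divisible by $3$. More generally, there is an absolute constant $m_0$ such that the same holds, for $m\ge m_0$ not divisible by $3$, for every triangulated closed orientable surface in which no vertex set meets each face exactly once. The result extends to arbitrary fine triangulations. The proofs use no computer calculations.
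\end{abstract}

\section{Introduction}

A \textbf{$3$-graph} is a family of $3$-element sets, called edges. For a $3$-graph $F$, let $\mathrm{ex}(n,F)$ be the largest number of edges in an $n$-vertex $3$-graph with no copy of $F$. The \textbf{Tur\'an density} of $F$ is $\pi(F):=\lim_{n\to\infty}\mathrm{ex}(n,F)/\binom n3$. By a theorem of Erd\H os~\cite{Erd}, it vanishes exactly when $F$ is $3$-partite. Few other values are known; see the survey~\cite{Kee}.

The two best known open cases have four vertices. Tur\'an conjectured that the tetrahedron $K_4^3$ has density $5/9$. This remains open, although his conjecture for larger cliques was recently disproved by Ma--Zhao~\cite{MZ}. For the $3$-graph $\Km$ with three edges on four vertices, we have $2/7\le\pi(\Km)\le0.2871$ by Frankl--F\"uredi~\cite{FF} and Baber--Talbot~\cite{BT}.

Much recent progress concerns tight cycles of length not divisible by $3$. Kam\v cev--Letzter--Pokrovskiy~\cite{KLP} showed that long ones have density $2\sqrt3-3$, and Balogh--Luo~\cite{BL} showed that removing an edge lowers the density to $1/4$. Computer-assisted flag algebra proofs have since extended both results to all lengths from $5$ on. See Bodn\'ar--Le\'on--Liu--Pikhurko~\cite{BLLP,BLLP2}, Lidick\'y--Mattes--Pfender~\cite{LMP} and Dvo\v r\'ak--Lidick\'y--Pfender--Volec~\cite{DLPV}.

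These tight cycles are triangulated strips, while $K_4^3$ is a triangulated sphere. In this paper we pass from strips to closed surfaces. We regard a triangulation as the $3$-graph of its faces. Its \textbf{$m$-fold subdivision} $S^{[m]}$ is obtained by dividing each side into $m$ equal segments and each face into $m^2$ triangles by lines parallel to its sides.

The lower bound comes from a construction of Mubayi--R\"odl~\cite{MR}. Split the vertex set into $V_1$ and $V_2$, take all triples with two vertices in $V_1$ and one in $V_2$, and repeat inside $V_2$. If $V_1$ takes the proportion $(3-\sqrt3)/2$ at every level, then the density tends to $2\sqrt3-3=0.4641\ldots$. Our first result is that this construction is asymptotically optimal for subdivided tetrahedra.

\begin{theorem}\label{thm:tetra}
Let $S=K_4^3$. Then $\pi(S^{[m]})=2\sqrt3-3$ for every $m\ge17$ not divisible by $3$, while $\pi(S^{[m]})=\pi(\Km)$ for every $m\ge6$ divisible by $3$.
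\end{theorem}

A \textbf{transversal} of a $3$-graph is a vertex set meeting each edge in exactly one vertex. A vertex of a triangulation is \textbf{odd} if it lies in an odd number of faces. Our main theorem shows that, as in the Erd\H os--Stone theorem, a colouring property governs the density of a large class of forbidden configurations.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ with the following property. Let $S$ be a triangulation of a closed connected orientable surface $\Sigma$, metrised so that its faces are unit equilateral triangles. Let $T$ be a triangulation of $\Sigma$ in which every face has diameter at most $\delta$ and every odd vertex is a vertex of $S$.
\begin{enumerate}[label=(\roman*)]
\item If $T$ has no transversal, then $\pi(T)=2\sqrt3-3$.
\item If $T$ has a transversal and is not $3$-partite, then $1/4\le\pi(T)\le\pi(\Km)$. The upper bound is attained if $T$ has a vertex of degree $3$.
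\end{enumerate}
\end{theorem}

In the only remaining case, $T$ is $3$-partite and $\pi(T)=0$. Note that $\delta$ depends on neither the genus nor the number of odd vertices.

\begin{corollary}\label{cor:sub}
There is an absolute constant $m_0$ such that $\pi(S^{[m]})=2\sqrt3-3$ for every $m\ge m_0$ not divisible by $3$ and every triangulation $S$ of a closed connected orientable surface that has no transversal.
\end{corollary}

A transversal contains every odd vertex, because it cannot alternate around an odd cycle. Hence the corollary applies whenever $S$ has two adjacent odd vertices. For example, it applies to the icosahedron, whose subdivisions are the geodesic spheres.

Both theorems rest on one extremal result. An \textbf{ordered edge} is an ordering of an edge. A \textbf{walk} is a sequence of ordered edges in which consecutive terms differ in at most one coordinate, and its \textbf{length} is the number of steps. The \textbf{apex} of $\Km$ is the vertex lying in all three edges. A vertex $c$ is a \textbf{hub} of an edge $e$ if $e$ lies in a copy of $\Km$ with apex $c$. A \textbf{twisted pair} consists of ordered edges $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$, joined by a walk of length at most $6$, such that $a_1$ is a hub of the first and $b_2$ is a hub of the second.

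\begin{theorem}\label{thm:twist}
Every $n$-vertex $3$-graph with more than $(2\sqrt3-3)\binom{n+1}3$ edges contains a twisted pair.
\end{theorem}

Our proof has two steps.
\begin{enumerate}
\item We prove Theorem~\ref{thm:twist} by letting each edge collect weight from nearby non-edges. The rule is local, so the exact constant is obtained from a bounded configuration without a stability argument.
\item We fold the surface onto a twisted pair. After cutting along suitable curves, it becomes $3$-colourable. A neighbourhood of each curve maps to $\Km$, and the twisted pair lets us join these maps together.
\end{enumerate}

Several ingredients have earlier sources. Following the permutation of positions along a walk is the idea of~\cite{KLP,BL}, put in group-theoretic form by Sankar~\cite{San}. Our counting rule interpolates between de Caen's bound for $\Km$~\cite{dC} and the bound $2\sqrt3-3$ on the density of induced out-stars in oriented graphs, due to Falgas-Ravry--Vaughan~\cite{FRV} (see also Huang~\cite{Hua}). The monodromy of local colourings goes back to Fisk~\cite{Fisk}; see also Joswig~\cite{Jos}. Cutting along curves and using winding numbers are standard in the colouring of embedded graphs~\cite{HRS,DKT}.

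These results do not determine $\pi(K_4^3)$ or $\pi(\Km)$. By Theorem~\ref{thm:tetra}, a complete solution of case~(ii) would determine the latter.

\section{Preliminaries}

We write $xyz$ for $\{x,y,z\}$. In a $3$-graph $\HH$, let $N(xy):=\{z:xyz\in\HH\}$ and $d(xy):=|N(xy)|$. A \textbf{homomorphism} $F\to\HH$ is a vertex map that sends each edge onto an edge. The following is a standard consequence of supersaturation (see~\cite[Section~2]{Kee}).

\begin{fact}\label{fact:hom}
If $F\to\HH$ for every $n$-vertex $3$-graph $\HH$ with more than $(\alpha+o(1))\binom n3$ edges, then $\pi(F)\le\alpha$. Also, $F\to G$ implies $\pi(F)\le\pi(G)$.
\end{fact}

We will use Tutte's theorem on modular flows~\cite{Tut} in the following form.

\begin{fact}\label{fact:tutte}
For every $\Z_3$-flow in a finite graph there is an integer flow, with values in $[-2,2]$, that is congruent to it on every edge.
\end{fact}

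The next lemma provides our lower bounds.

\begin{lemma}\label{lem:lower}
Let $T$ be a triangulation of a closed connected surface.
\begin{enumerate}[label=(\roman*)]
\item If $T$ has no transversal, then $\pi(T)\ge2\sqrt3-3$.
\item If $T$ is not $3$-partite, then $\pi(T)\ge1/4$.
\item If $T$ has no transversal and $3\nmid m$, then $T^{[m]}$ has no transversal.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Mubayi--R\"odl construction, edges added at different levels share at most one vertex. Any two faces of $T$ are linked by a sequence of faces in which consecutive ones share a side. So a copy of $T$ would lie in a single level, and the set $V_2$ of that level would give a transversal. This proves~(i). For~(ii), apply the same argument to the iterated balanced blowup of an edge. It has density $1/4$, and each of its levels is $3$-partite.

For~(iii), let $I$ be a transversal of $T^{[m]}$. If $uvw$ and $uvw'$ are faces, then $w\in I$ if and only if $w'\in I$. Thus $I$ meets each subdivided face of $T$ in a class of its unique proper $3$-colouring. As $3\nmid m$, the three corners have different colours. Hence $I\cap V(T)$ is a transversal of $T$.
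\end{proof}

Permuting the coordinates of all terms of a walk in the same way gives another walk. We use this without further comment.

\begin{lemma}\label{lem:orderings}
If $\HH$ contains a twisted pair, then some edge $e$ lies in a copy of $\Km$ and has any two of its orderings joined by a walk of length at most $21$.
\end{lemma}

\begin{proof}
If $cxy,cxw,cyw$ are edges, then
\[
(c,x,y),\ (c,w,y),\ (c,w,x),\ (c,y,x)
\]
is a walk. So the two vertices other than a given hub can be exchanged in three steps. Let $e:=a_1a_2a_3$ be the first edge of the twisted pair. We can exchange $a_2$ and $a_3$ in $3$ steps. We can also exchange $a_1$ and $a_3$ in at most $15$ steps: walk to $(b_1,b_2,b_3)$, exchange $b_1$ and $b_3$, and walk back. Every permutation of $e$ is a product that uses the first exchange at most twice and the second at most once.
\end{proof}

\section{Proof of Theorem~\ref{thm:twist}}

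Let $\HH$ be an $n$-vertex $3$-graph without a twisted pair. Call $z$ a \textbf{root} of an edge $g$ if some walk of length at most $3$ starts at an ordered edge whose first vertex is a hub of it, and ends at an ordering of $g$ whose first vertex is $z$. Two different roots of one edge would give a twisted pair, by joining the two walks. So each edge has at most one root.

The \textbf{centre} of an edge is its root if it has one, and an arbitrarily chosen vertex of the edge otherwise. An edge is \textbf{marked} if it lies in a copy of $\Km$. A hub is a root, so the only hub of a marked edge is its centre. Put
\[
(\alpha_e,\beta_e):=\begin{cases}(1/2,\,1/6),&\text{if $e$ is marked},\\ (1/3,\,1/3),&\text{otherwise}.\end{cases}
\]
Each edge $e$, with centre $c$, collects weight from triples as follows. For both orderings $(x,y)$ of $e\setminus\{c\}$:
\begin{enumerate}[label=(\Alph*)]
\item for each $c'\in N(xy)\setminus\{c\}$, it takes $\alpha_e/d(cx)$ from $cxc'$;
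\item for each $x'\in N(cy)\setminus\{x\}$, it takes $\beta_e/d(xy)$ from $xyx'$.
\end{enumerate}
The two rules have a common form:
\begin{equation}\label{eq:form}
\begin{gathered}
\text{$e=abb'$ takes weight from $abw$, where}\\
\text{$w\in N(ab')\setminus\{b\}$ and $a$ is not the centre of $e$.}
\end{gathered}
\end{equation}
If $abw$ were an edge, then $abb'$, $ab'w$ and $abw$ would make $a$ a hub of $e$. So weight is taken only from non-edges.

\begin{claim}\label{cl:load}
The total weight taken from any non-edge $f$ is at most $1$.
\end{claim}

\begin{proof}
An edge $e$ that takes weight from $f$ meets it in a pair $P$. If $P$ contains the centre of $e$, then only rule~(A) applies, and it applies once. Otherwise only rule~(B) applies. It can apply twice only if the vertex of $f\setminus P$ lies in both $N(cx)$ and $N(cy)$, and then $e$ is marked. Therefore $e$ takes at most $1/(3d(P))$ from $f$, unless it is marked and uses rule~(A), in which case it takes $1/(2d(P))$.

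Each pair $P\subset f$ lies in $d(P)$ edges. So the claim holds if no marked edge uses rule~(A) on $f$.

Suppose that a marked edge $cxy$ with centre $c$ does so, with $f=cxc'$ and $c'\in N(xy)$. The edges containing $cx$ take at most $1/2$ in total, as do those containing $c'x$. It suffices to show that no edge $g=cc'v$ takes anything from $f$.

If $g$ did, then by~\eqref{eq:form} some $a\in\{c,c'\}$, which is not the centre of $g$, would satisfy $x\in N(av)$. According as $a=c$ or $a=c'$, we have the walk
\[
(c,x,y),\ (c,x,v),\ (c,c',v)
\qquad\text{or}\qquad
(c,x,y),\ (c',x,y),\ (c',x,v),\ (c',c,v).
\]
Thus $a$ is a root of $g$ and hence its centre, a contradiction.
\end{proof}

The edge $e=cxy$ collects
\[
\alpha_e\big(d(xy)-1\big)\left(\frac1{d(cx)}+\frac1{d(cy)}\right)+\beta_e\,\frac{d(cx)+d(cy)-2}{d(xy)}.
\]
By the AM--GM inequality, this is at least
\[
4\sqrt{\alpha_e\beta_e}-\sum_{P\in\binom e2}\frac1{d(P)}\ \ge\ \frac2{\sqrt3}-\sum_{P\in\binom e2}\frac1{d(P)}.
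\]
Summing over all edges and using Claim~\ref{cl:load}, we obtain
\[
\frac2{\sqrt3}\,|\HH|-\binom n2\le\binom n3-|\HH|.
\]
Since $(1+2/\sqrt3)^{-1}=2\sqrt3-3$, the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:tetra}}

Call $v_0,\dots,v_m$ an \textbf{anchored sequence} in $\HH$ if any three consecutive terms form an edge, $v_0=v_3$ is a hub of $v_0v_1v_2$, and $v_m=v_{m-3}$ is a hub of $v_{m-2}v_{m-1}v_m$.

\begin{lemma}\label{lem:anchor}
If $m\ge6$ and $\HH$ has an anchored sequence $v_0,\dots,v_m$, then $(K_4^3)^{[m]}\to\HH$.
\end{lemma}

\begin{proof}
Represent the triangular lattice by $\Lambda:=\{(j,k)\in\Z^2:j\equiv k\pmod 2\}$. Its faces are
\[
\{(j-1,k),\,(j+1,k),\,(j,k\pm1)\},\qquad j+k\text{ odd},
\]
and we call $j$ the middle column of such a face. Unfolding the tetrahedron identifies $(K_4^3)^{[m]}$ with the quotient of this lattice by the group generated by the half-turns about the points of $m\Lambda$.

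Every orbit of vertices has a representative $(j,k)$ with $0\le j\le m$. Here $j$ is unique and, if $0<j<m$, then $k$ is unique modulo $4m$. Similarly, every orbit of faces has a representative with middle column in $[0,m]$.

Let $w$ be the fourth vertex of a copy of $\Km$ with apex $v_0$ that contains $v_0v_1v_2$. Define $w'$ in the same way at the other end. Map $(j,k)$ to $v_j$, with two exceptions, where $k$ is read modulo $4m$:
\[
(1,k)\mapsto w\ \text{ if }-2m<k<0,\qquad (m-1,k)\mapsto w'\ \text{ if }-m<k<m.
\]

A face with middle column $j\in[3,m-3]$ goes to $v_{j-1}v_jv_{j+1}$. As $v_3=v_0$, a face with middle column $1$ or $2$ goes to $v_0v_1v_2$ or $v_0wv_2$. A face with middle column $0$ contains $(1,k)$ and $(-1,k)$ for some odd $k$. The latter is identified with $(1,-k)$, so this face goes to $v_0v_1w$. All these triples are edges.

The middle columns $m-2$, $m-1$ and $m$ are handled in the same way, using that $(m+1,k)$ is identified with $(m-1,2m-k)$.
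\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tetra}]
If $m\ge6$ is divisible by $3$, then repeating one edge of $\Km$ periodically, starting at the apex, gives an anchored sequence. Thus $S^{[m]}\to\Km$. Since $S^{[m]}$ contains $\Km$ at each corner, the two densities are equal.

Now let $m\ge17$ and $3\nmid m$. As $K_4^3$ has no transversal, the lower bound follows from Lemma~\ref{lem:lower}. For the upper bound, let $\HH$ contain a twisted pair. Index the coordinates by $\Z_3$ so that the given hub of the first ordered edge is in position $0$, and that of the second is in position $m\bmod3$. After shortening the walk, we may assume that every step changes a coordinate and that consecutive steps change different coordinates.

Let $(v_0,v_1,v_2)$ be the first ordered edge, and put $v_3:=v_0$. For $i=4,\dots,m$ in turn, look at the next unperformed step of the walk. If it changes coordinate $i\bmod3$, perform it and let $v_i$ be the new vertex. Otherwise, or if no step is left, put $v_i:=v_{i-3}$.

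Any three consecutive terms form an edge of the walk. The first step is performed at a time $i\le6$, and each later one at most two units after the previous one. So all steps are complete by time $16<m$, and the sequence is anchored. The upper bound now follows from Lemma~\ref{lem:anchor}, Theorem~\ref{thm:twist} and Fact~\ref{fact:hom}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $S$, $\Sigma$ and $T$ be as in the theorem, and let $O$ be the set of odd vertices of $T$. We choose $\delta$ after Lemma~\ref{lem:seams}.

For $p\in\Sigma\setminus O$, a \textbf{local colouring} at $p$ assigns colours $1,2,3$ to the vertices of the faces of $T$ containing $p$, so that each of these faces receives all three colours. There are exactly six local colourings at each such point. Together they form a covering space $\widehat\Sigma$ of $\Sigma\setminus O$, on which the symmetric group $\mathfrak S_3$ acts by permuting the colours.

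Continuing a local colouring along a loop permutes the colours. This permutation is the \textbf{monodromy} of the loop. A small loop around an odd vertex exchanges the two colours that the vertex does not have.

A \textbf{frame} on $X\subseteq\Sigma\setminus O$ is a continuous choice of local colourings. It gives a colour to every vertex in $X$, and every face contained in $X$ receives all three colours. An open set has a frame if all its loops have trivial monodromy. Two frames on a connected set differ by a fixed permutation.

\subsection{Cutting the surface}

Let $S':=S^{[3]}$. For $o\in O$, let $D_o$ be the union of the faces of $S'$ containing $o$. These are pairwise disjoint closed discs. Let $r:\Sigma\to[0,1]$ be linear on the faces of $S'$, equal to $0$ on $O$ and to $1$ at all other vertices of $S'$.

For a map $\theta$ to $\R/\Z$ and a path $\gamma$, write $\Delta(\gamma)$ for the increment along $\gamma$ of a continuous real lift of $\theta$.

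\begin{lemma}\label{lem:seams}
There are continuous maps $\rho:\Sigma\to[0,1/4]$ and $\theta:\Sigma\setminus O\to\R/\Z$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $\rho\le r/4$. Each component of $\{0<\rho<1/4\}$ is an annulus $S^1\times(0,1/4)$ on which $\rho$ is the second coordinate.
\item Loops in $\{\rho>0\}$ have trivial monodromy. For each component $Q$ of $\{\rho<0.15\}$, the monodromy group of $Q\setminus O$ has order at most $2$.
\item We have $\theta=0$ on $\{\rho\ge0.1\}$. A loop $\gamma$ in $\Sigma\setminus O$ has odd monodromy if and only if $\Delta(\gamma)$ is odd.
\item In each $D_o$, the map $\theta$ is constant on rays from $o$. Along $\partial D_o$ it goes once around $\R/\Z$, weakly monotonically.
\item The variation of $\rho$ and $r$ along any path, and that of $\theta$ along any path in $\{r\ge0.05\}$, is at most an absolute constant times the length of the path.
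\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak A_3\subset\mathfrak S_3$ be the alternating group. The quotient $\widehat\Sigma/\mathfrak A_3$ is a double cover of $\Sigma\setminus O$. Adding one point over each $o\in O$ gives a closed orientable surface $\widetilde\Sigma$, possibly disconnected, with a covering involution $\iota$. Lift $S'$ to a triangulation of $\widetilde\Sigma$.

The cyclic triple cover of $\widehat\Sigma/\mathfrak A_3$ by $\widehat\Sigma$ has trivial monodromy around the added points, since the square of a transposition is trivial. So it defines a class $\omega\in H^1(\widetilde\Sigma;\Z_3)$. Transpositions invert $\mathfrak A_3$ by conjugation, and hence $\iota^*\omega=-\omega$.

Represent $\omega$ by a simplicial cocycle that vanishes on the preimages of the discs $D_o$. As $\widetilde\Sigma$ is orientable, a cocycle is the same thing as a flow in the dual graph. By Fact~\ref{fact:tutte}, ours is congruent to an integer cocycle $\eta_0$ with $|\eta_0|\le2$. We may take $\eta_0$ to vanish wherever the original cocycle does, by deleting those dual edges first. Put $\eta:=\iota^*\eta_0-\eta_0$. Then $|\eta|\le4$, $\iota^*\eta=-\eta$, and $\eta$ vanishes over every $D_o$. Modulo $3$, it represents $-2\omega=\omega$.

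Choose a function $g$ on the vertices of the lifted triangulation, with $g\circ\iota=-g$, that is $0$ over $O$ and $\pm1/4$ elsewhere. The preimage of $\partial D_o$ is a cycle on which $\iota$ acts antipodally. We require $g$ to be positive on one consecutive half of its vertices.

Let $F:\widetilde\Sigma\to\R/\Z$ be linear on faces, equal to $g$ at the vertices, and have increment $\eta(uv)+g(v)-g(u)$ along each side $uv$. Then $F\circ\iota=-F$, and the degree of $F$ on any loop is congruent modulo $3$ to the value of $\omega$ on it. Define $\rho$ to be the distance from $F$ to $\{0,1/2\}$. This is invariant under $\iota$, so it is a function on $\Sigma$.

At the vertices of $S'$, the function $\rho$ takes only the values $0$ and $1/4$. Its intermediate level sets therefore avoid the vertices and form parallel families of curves. In $D_o$ it is linear on rays from $o$. This gives~(a).

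A loop in $\{\rho>0\}$ lifts to a closed loop on which $0<F<1/2$. A loop in $\{\rho<0.15\}\setminus O$ with even monodromy lifts to a closed loop on which $F\ne1/4$. In both cases $F$ has degree zero, so the monodromy is trivial. A subgroup of $\mathfrak S_3$ meeting $\mathfrak A_3$ trivially has order at most $2$. This gives~(b).

By the choice of $g$, the set $\{\rho=0\}$ meets $D_o$ in a single segment from $o$ to the boundary. In every other face it consists of disjoint segments avoiding the vertices. It is therefore a disjoint union of closed curves and of arcs with ends in $O$. Call these \textbf{seams}.

Outside the interiors of the discs $D_o$, the set $\{\rho\le0.1\}$ consists of disjoint bands, one around each seam. As $\Sigma$ is orientable, every seam has two sides. Put $\theta:=1/2+5\rho$ on one side of its band and $\theta:=1/2-5\rho$ on the other. Put $\theta:=0$ off the bands. Finally, extend $\theta$ into each $D_o\setminus\{o\}$ by making it constant on rays. Then~(d) and the first part of~(c) hold.

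Away from $O$, we have $\theta=1/2$ exactly on the seams. Off the seams, the two sheets of $\widetilde\Sigma$ are distinguished by whether $0<F<1/2$, and this condition changes whenever a seam is crossed. So, for a loop transverse to the seams, the parity of its monodromy and the parity of $\Delta$ both equal the parity of the number of crossings. This completes~(c).

Finally, (e) holds because the faces of $S'$ are equilateral triangles of side $1/3$, and the increments of $F$ along their sides are at most $9/2$ in absolute value.
\end{proof}

By~(e), we can choose the absolute constant $\delta$ so that:
\begin{enumerate}[label=(D\arabic*)]
\item on any set of diameter at most $10\delta$, both $\rho$ and $r$ vary by less than $1/500$;
\item $|\Delta(\gamma)|\le1/10$ for every path $\gamma$ in $\{r\ge0.1\}$ of diameter at most $\delta$.
\end{enumerate}
For~(D2), note that each point of $\gamma$ is joined to its initial point by a path of length at most $\delta$ inside $\{r\ge0.05\}$.

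\subsection{Mapping the pieces to $\Km$}

Write $\Km=\{cy_0y_1,\,cy_1y_2,\,cy_2y_0\}$.

\begin{lemma}\label{lem:piece}
Let $Q$ be a component of $\{\rho<0.15\}$. If the monodromy group of $\Sigma\setminus O$ has order at most $2$, we also allow $Q=\Sigma$. Then there is a map $\psi_Q:V(T)\cap Q\to V(\Km)$ sending every face of $T$ contained in $Q$ onto an edge. Moreover, there is a frame on $Q\cap\{\rho>0.1\}$ whose colours $1,2,3$ are sent by $\psi_Q$ to $c,y_0,y_1$ respectively.
\end{lemma}

\begin{proof}
Over $Q\setminus O$, the cover $\widehat\Sigma$ contains a double cover whose two sheets differ by exchanging colours $2$ and $3$. Let
\[
\widetilde Q:=\{(p,t):p\in Q\setminus O,\ t\in\R,\ t\equiv\theta(p)\ (\mathrm{mod}\ 1)\}.
\]
By Lemma~\ref{lem:seams}(c), this double cover has the same monodromy as the quotient of $\widetilde Q$ by $t\mapsto t+2$, so the two are isomorphic. We thus obtain local colourings $\chi_{p,t}$ that depend continuously on $(p,t)\in\widetilde Q$, such that increasing $t$ by $1$ exchanges colours $2$ and $3$.

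The set $I$ of vertices in $Q$ with colour $1$ is well defined. It meets each face in $Q$ exactly once. It contains $O\cap Q$, by the monodromy around an odd vertex.

Let $G$ be the graph on $(V(T)\cap Q)\setminus I$ whose edges are the sides of $T$ contained in $Q$. Let $\widetilde G$ be its lift to $\widetilde Q$. Then $\widetilde G$ is properly coloured by $2$ and $3$.

Call a vertex \textbf{far} if $r\ge0.3$ there, and use the same word for its lifts. Every component of $G$ contains a far vertex. Indeed, for $o\in O\cap Q$, the set $Q$ contains $D_o\cap\{r<0.6\}$. So we can walk away from $o$ through faces sharing sides until $r$ is close to $0.4$, and consecutive faces share a vertex of $G$.

\begin{claim}\label{cl:wind}
Every walk $\gamma$ in the graph $G$ with $\ell$ edges and far endpoints satisfies $3|\Delta(\gamma)|\le\ell$.
\end{claim}

\begin{proof}
The walk decomposes into a simple path with the same endpoints, some cycles, and some edges traversed back and forth. The last kind contributes nothing to $\Delta$. It suffices to prove the inequality for the path and for each cycle.

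A cycle without far vertices is a Jordan curve in some $D_o\setminus\{o\}$. By Lemma~\ref{lem:seams}(d), it has $|\Delta|\le1$, and it has at least three edges.

Now consider a simple path with far endpoints, or a cycle through a far vertex, with $\ell$ edges. A \textbf{dive} is a maximal open subarc in $\{r<0.2\}$ that reaches $\{r<0.1\}$. Its closure is a simple arc across the disc $D_o\cap\{r\le0.2\}$ that avoids $o$. So it is homotopic in the punctured disc to one of the two boundary arcs with the same endpoints. Hence it has $|\Delta|\le1$.

By~(D1), a dive has diameter greater than $10\delta$, so it contains at least nine whole edges. There are therefore at most $\ell/9$ dives. The part of any edge outside the dives is connected and lies in $\{r\ge0.1\}$. By~(D2), it contributes at most $1/10$. In total, $|\Delta|\le\ell/9+\ell/10\le\ell/3$.
\end{proof}

For a far vertex $u=(v,t)$ of $\widetilde G$, let $h_0(u)$ be the unique integer in $(3t-1,3t+1]$ with the same parity as the colour of $u$. Then $h_0(v,t+1)=h_0(v,t)+3$.

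Suppose that two far vertices are at distance $\ell$ in $\widetilde G$. By Claim~\ref{cl:wind}, their values of $h_0$ differ by less than $\ell+2$. The difference has the parity of $\ell$, so it is at most $\ell$. Consequently,
\[
h(w):=\min\{h_0(u)+\mathrm{dist}_{\widetilde G}(u,w):u\text{ is far}\}
\]
is finite for every vertex $w$, and it agrees with $h_0$ on far vertices. It has the parity of the colour of $w$, so it changes by exactly $1$ along each edge. It also satisfies $h(v,t+1)=h(v,t)+3$.

Thus $h\bmod3$ is a well-defined proper colouring of $G$. Let $\psi_Q$ send $I$ to $c$ and every other vertex to $y_{h\bmod3}$. Each face in $Q$ is sent onto an edge.

On $Q\cap\{\rho>0.1\}$ we have $\theta=0$ and $r>0.4$. So $\chi_{p,0}$ is a frame there, and all vertices of $G$ in this set are far. At $t=0$, the function $h_0$ equals $0$ on colour $2$ and $1$ on colour $3$, as required.
\end{proof}

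\subsection{Joining the pieces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are given by Lemma~\ref{lem:lower}.

Suppose that $T$ has a transversal. It is a colour class of every local colouring, so the monodromy group has order at most $2$. Lemma~\ref{lem:piece} with $Q=\Sigma$ gives $T\to\Km$, and hence $\pi(T)\le\pi(\Km)$. A vertex of degree $3$ gives a copy of $\Km$ in $T$, and then equality holds. This proves~(ii).

For~(i), by Theorem~\ref{thm:twist} and Fact~\ref{fact:hom}, it suffices to show that $T\to\HH$ whenever $\HH$ contains a twisted pair. Take the edge $e$ from Lemma~\ref{lem:orderings}. Label a copy of $\Km$ containing it so that $e=cy_0y_1$, and put $(e_1,e_2,e_3):=(c,y_0,y_1)$.

By Lemma~\ref{lem:seams}(b), we can fix a frame $\chi$ on $\{\rho>0\}$. Fix also a non-decreasing function $j:[0,1/4]\to\{0,\dots,21\}$ that equals $0$ on $[0,0.15]$, equals $21$ on $[0.2,1/4]$, and changes by at most $1$ on any interval of length $1/500$. Define $\psi:V(T)\to V(\HH)$ as follows.
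\begin{itemize}
\item On each component $Q$ of $\{\rho<0.15\}$, let $\psi:=\psi_Q$.
\item On $\{\rho>0.2\}$, let $\psi(v):=e_{\chi(v)}$.
\item Let $A$ be a component of $\{0.1<\rho<1/4\}$. By Lemma~\ref{lem:seams}(a), the set $A\cap\{\rho<0.15\}$ is connected, so it lies in a single $Q$. On this set the frame from Lemma~\ref{lem:piece} differs from $\chi$ by a fixed permutation. Hence $\psi_Q(v)=g^0_{\chi(v)}$ there, for some ordering $g^0$ of $e$. Choose a walk $g^0,\dots,g^{21}=(e_1,e_2,e_3)$, repeating terms if necessary. For $v\in A$, let
\[
\psi(v):=g^{\,j(\rho(v))}_{\chi(v)}.
\]
\end{itemize}
These definitions agree wherever they overlap.

By~(D1), every face of $T$ lies in one of the sets on which $\psi$ was defined. In the first two cases its image is an edge. In the third case its vertices have three different colours, and their values of $j(\rho)$ lie in $\{i,i+1\}$ for some $i$. Since $g^i$ and $g^{i+1}$ differ in at most one coordinate, the image is one of these two edges. So $\psi$ is a homomorphism.
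\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
The faces of $S^{[m]}$ have diameter at most $1/m$, and every new vertex has degree $6$. Take $m_0:=\lceil1/\delta\rceil$, and apply Lemma~\ref{lem:lower}(iii) and Theorem~\ref{thm:main}(i).
\end{proof}

\section{Concluding remarks}

The bound $m\ge17$ in Theorem~\ref{thm:tetra} comes from a crude conversion of a walk of length $6$ into an anchored sequence. Some restriction is necessary, since $\pi(K_4^3)\ge5/9$. It would be interesting to find the least $m$ for which $(K_4^3)^{[m]}$ has density $2\sqrt3-3$. Already $m=2$ gives a natural test case with ten vertices.

In case~(ii) of Theorem~\ref{thm:main}, it seems plausible that $\pi(T)=1/4$ whenever $T$ has no odd vertices. The natural route is an analogue of Theorem~\ref{thm:twist}: for some absolute constant $L$, density above $1/4$ should force a walk of length at most $L$ that exchanges two vertices of an edge. We have not proved this.

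Orientability was used twice in Lemma~\ref{lem:seams}: to identify cocycles with flows, and to give every seam two sides. The Tur\'an densities of fine triangulations of non-orientable surfaces are left open.

\end{document}
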